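\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\imu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

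\title[Dispersion for the Zakharov system]{Dispersion below the ground state for the three dimensional Zakharov system without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large solutions of the three dimensional Zakharov system in the energy space, without symmetry, weights or extra regularity. We prove that every solution in the potential well of the ground state decays in time average. The threshold is sharp. In particular, the well contains no soliton-like solution of any velocity. For bounded solutions of arbitrary size we show that, at most times, the Schr\"odinger component is small outside a bounded number of balls, and that no concentration of mass can travel faster than sound on average. The decay persists under small multiplicative and additive noise. The proof uses invariant measures for the solution seen from a randomly chosen particle. Supersonic motion is excluded by a mass transport argument, and subsonic motion by an anisotropic nonlocal virial identity, whose positivity comes from a bound for the Radon transform of the density. We do not prove scattering.
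\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Zakharov system}

The subject of this paper is the system
\begin{equation}\label{Z}
\left\{\begin{aligned}
\imu\partial_tu+\Delta u&=\Re(v)u,\\
\tfrac1\alpha\imu\partial_tv+|\na|v&=-|\na||u|^2
\end{aligned}\right.
\end{equation}
on $\R\times\R^3$, which is Zakharov's model \cite{Z72} for Langmuir waves in a plasma. The rescaling $(\alpha^{-1}u,\alpha^{-2}v)(t/\alpha^2,x/\alpha)$ reduces the sound speed to $\alpha=1$ and preserves the set \eqref{well} below. We therefore take $\alpha=1$.

The system is locally well-posed in the energy space $H^1\times L^2$ \cite{BC96,GTV97} and conserves
\[
M(u)=\tfrac12\|u\|_2^2,\qquad E_Z(u,v)=E_S(u)+\tfrac14\big\|v+|u|^2\big\|_2^2,\quad\text{where } E_S(u)=\tfrac12\|\na u\|_2^2-\tfrac14\|u\|_4^4 .
\]
Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q=Q^3$ and put $K(u)=\|\na u\|_2^2-\frac34\|u\|_4^4$. The potential well of the ground state is the union over $\delta\in(0,1)$ of the sets
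\begin{equation}\label{well}
\cW_\delta=\big\{(u,v)\in H^1\times L^2:\ E_Z(u,v)M(u)\le(1-\delta)E_S(Q)M(Q),\ K(u)\ge0\big\}.
\end{equation}
Solutions starting in $\cW_\delta$ are global \cite{GNW13}. We ask whether they disperse, or whether some of them can hold part of their mass together forever.

For the cubic Schr\"odinger equation, the limit $\alpha\to\infty$ of \eqref{Z}, all solutions in the well scatter \cite{DHR08}. The proof brings a hypothetical soliton to rest by a Galilean transformation. The system \eqref{Z} has no such symmetry, and the self-attraction of a moving soliton is stronger than that of a soliton at rest. Without radial symmetry it is thus not clear that $Q$ gives the right threshold.

\medskip
\paragraph{\bf The deterministic case}
In three dimensions, small radial solutions scatter by Guo--Nakanishi \cite{GN14}. Guo--Nakanishi--Wang \cite{GNW13} extended this to all radial solutions in the well, and radial solutions slightly above the ground state are classified in \cite{GN26}. The non-radial results \cite{HPS13,GLNW14,G16} require small data with weights or angular regularity. Scattering in the non-radial energy space is listed as an open problem in \cite{CN26,GN26}, even for small data. Outside the well solutions may collapse, see \cite{M96} and the recent finite time blow-up results \cite{Y26,L26}.

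The work closest to ours concerns dimension four. There Candy and Nakanishi \cite{CN26}, building on \cite{CHN21,C22}, proved scattering in the well without symmetry by ruling out solutions which are precompact modulo translations. They treat subsonic trajectories by a virial identity, and supersonic ones by the positivity of the source $|u|^2$. Our proof has the same division. However, neither half of their argument carries over to three dimensions, and we have no precompact solution to work with; see Subsection~\ref{key}.

\medskip
\paragraph{\bf The stochastic case}
Herr, R\"ockner, Spitz and Zhang \cite{HRSZ} introduced the system
\begin{equation}\label{SZ}
\left\{\begin{aligned}
\imu\dd X+\Delta X\dd t&=\Re(Y)X\dd t-\imu\eta^2\mu X\dd t+\imu\eta X\dd W_1,\\
\imu\dd Y+|\na|Y\dd t&=-|\na||X|^2\dd t+\eta\dd W_2,
\end{aligned}\right.
\end{equation}
which we have written with a noise amplitude $\eta\in[0,1]$. Here $W_j=\sum_k\imu\phi^{(j)}_k\beta^{(j)}_k$ with real functions $\phi_k^{(j)}$ and independent Brownian motions $\beta_k^{(j)}$, and $\mu=\frac12\sum_k|\phi_k^{(1)}|^2$. They impose a summability condition, Hypothesis (H), which implies
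\begin{equation}\label{H}
\sum_k\|\phi_k^{(1)}\|_\infty^2+\sum_k\|\phi_k^{(2)}\|_2^2<\infty .
\end{equation}
Under (H) they construct a unique adapted solution in $C([0,\tau^*);H^1\times L^2)$. It conserves $M$, and its norm tends to infinity at $\tau^*$ if $\tau^*<\infty$. They deduce that it exists while it stays in the well, but do not describe its behavior there.

\subsection{Main results}

\begin{theorem}[Dispersion below the ground state]\label{T1}
Let $\delta\in(0,1)$ and $M_0,\ve>0$. There is $T_0$ such that every solution of \eqref{Z} with data in $\cW_\delta$ and $M(u)=M_0$ satisfies
\begin{equation}\label{decay}
\frac1{|I|}\int_I\Big(\|u(t)\|_4+\|\langle\na\rangle^{-1}v(t)\|_4\Big)\dd t\le\ve
\end{equation}
on every bounded interval $I\subset\R$ of length at least $T_0$.
\end{theorem}

The standing wave $(e^{\imu t}Q,-Q^2)$ shows that this fails for $\delta=0$.

\begin{corollary}\label{C1}
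Let $(u,v)$ be a solution with data in $\cW_\delta$ and $u\neq0$.
\begin{enumerate}
\item For $2<p<6$ we have $\|u(t)\|_p\to0$ as $t\to\infty$ along a set of times of density one.
\item There is no function $x(t)$ for which $\{u(t,\cdot+x(t)):t\ge0\}$ is precompact in $L^2$.
\item $\lim_{T\to\infty}\frac1T\int_0^T\sup_{s\ge0}\|e^{\imu s\Delta}u(t)\|_4\dd t=0$.
\end{enumerate}
\end{corollary}

\begin{remark}
As far as we know, Theorem~\ref{T1} is the first decay result for large non-radial solutions of \eqref{Z} in three dimensions. Part (ii) of the corollary is the three dimensional counterpart of the rigidity theorem of \cite{CN26}.

The theorem falls short of scattering, and we do not remove the exceptional times in (i). For the cubic Schr\"odinger equation, (iii) would imply scattering by perturbation theory, as in \cite{DM18}. For the quadratic system \eqref{Z} this implication is a separate problem about resonant interactions of waves of small amplitude, which we leave open.
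\end{remark}

The method also applies above the ground state.

\begin{theorem}[Bounded solutions of arbitrary size]\label{T2}
For each $A>0$ there is $J\in\mathbb N$ such that the following holds for every solution of \eqref{Z} with $\sup_{t\ge0}\|(u,v)(t)\|_{H^1\times L^2}\le A$.
\begin{enumerate}
\item The solution disperses outside at most $J$ moving balls:
\[
\lim_{R\to\infty}\limsup_{T\to\infty}\frac1T\int_0^T\inf_{x_1,\dots,x_J\in\R^3}\|u(t)\|_{L^4(\R^3\setminus\bigcup_jB(x_j,R))}\dd t=0 .
\]
\item If $x\colon[0,\infty)\to\R^3$ is Lipschitz and $\inf_{t\ge0}\|u(t)\|_{L^2(B(x(t),R))}>0$ for some $R$, then
\[
\limsup_{t\to\infty}|x(t)|/t\le1 .
\]
\end{enumerate}
\end{theorem}

Part (i) is a weak, time-averaged form of soliton resolution, in the spirit of Tao's result \cite{T07} for Schr\"odinger equations in dimension at least five.

Finally, we return to \eqref{SZ}. For data in $\cW_\delta$ let $\sigma_\delta=\inf\{t<\tau^*:(X,Y)(t)\notin\cW_\delta\}$, with $\inf\emptyset=\infty$.

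\begin{theorem}[Dispersion under small noise]\label{T3}
Assume Hypothesis (H) of \cite{HRSZ}. Let $\delta\in(0,1)$ and $M_0,\ve>0$. There are $\eta_0,T_0>0$ such that for all data in $\cW_\delta$ of mass $M_0$, all $\eta\le\eta_0$ and all $T\ge T_0$,
\[
\frac1T\,\mathbb E\int_0^{T\wedge\sigma_\delta}\|X(t)\|_4\dd t\le\ve .
\]
\end{theorem}

The bound $\eta_0$ on the noise does not depend on $T$.

\medskip
\paragraph{\bf Organization of the paper}
Section~\ref{S2} explains the strategy. Section~\ref{S3} constructs stationary laws, and Section~\ref{S4} shows that they are never supersonic. Sections~\ref{S5} and~\ref{S6} contain the virial identity and its positivity. The three theorems are proved in Sections~\ref{S7}--\ref{S9}. Two numerical constants are computed in Appendix~\ref{App}.

\section{Motivation}\label{S2}

Throughout, we write
\[
\rho=|u|^2,\qquad n=\Re v,\qquad q=\Im v,\qquad \zeta=(\zeta_1,\zeta')\in\R\times\R^2,\qquad\na'=(\partial_2,\partial_3).
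\]
The Fourier transform is unitary, and $\langle\cdot,\cdot\rangle$ is the $L^2$ inner product.

\subsection{Heuristics from travelling waves}
If $\rho$ and $n$ are functions of $x-ct$, the wave equation gives
\[
\hat n(\zeta)=-\frac{|\zeta|^2}{|\zeta|^2-(c\cdot\zeta)^2}\,\hat\rho(\zeta).
\]
For $|c|>1$ the symbol is singular on a cone through the origin, while $\hat\rho(0)>0$. Hence $n\notin L^2$; physically, a supersonic source emits Cherenkov radiation. For $|c|<1$ the fraction is at least one, and its supremum tends to infinity as $|c|\to1$. The Gagliardo--Nirenberg inequality alone therefore does not keep fast solitons out of the well. The fraction is large only for $\zeta$ nearly parallel to $c$, so what is needed is that $\hat\rho$ cannot concentrate in one direction.

\subsection{Key ideas of the proof}\label{key}
\

{\bf (i) Stationary laws.} We choose a random path $\gamma$ such that $\gamma(t)$ has density proportional to $\rho(t)$, view the solution from $\gamma(t)$, and average in time. If the solution does not disperse, this Krylov--Bogolyubov construction yields a nonzero random solution which is stationary in the frame of $\gamma$. Expectations of time derivatives then vanish, and spatial cut-offs can be removed by dominated convergence. This replaces the minimal precompact solution of the Kenig--Merle method \cite{KM06}, and it needs no global perturbation theory. For a different use of ergodic theory in soliton resolution see \cite{Ch14}.

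{\bf (ii) Mass transport.} An ergodic stationary law has a mean velocity $c$, and in expectation its density is orthogonal to free waves. We test this against a large spherical wave. The estimate of \cite{CN26} for non-radiating sources is proved in dimensions $d\ge4$, where free waves decay integrably in time. Here they decay like $1/|t|$, and we know no decay rate for the tails of $\rho$. We instead use stationarity to move all times to $t=0$, as in the mass transport principle for random graphs \cite{AL07}. If $|c|>1$, each point of the tail then meets the light cone during only boundedly many dyadic time intervals.

{\bf (iii) An anisotropic virial identity.} Virial identities for \eqref{Z} go back to \cite{M96,GNW13}, and \cite{CN26} uses one with a moving center. In four dimensions its cubic term is controlled by H\"older's inequality. In three dimensions $\|v\|_2\|u\|_4^2$ can be much larger than $\|\na u\|_2^2$ inside the well. We give different weights to the directions parallel and orthogonal to $c$, and add a direction dependent equipartition law for the wave. The angular distribution of $\hat\rho$ is then bounded through the Radon transform of $\rho$, a quantity which also appears in the bilinear virial identities of Planchon--Vega \cite{PV09}.

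\section{Stationary laws}\label{S3}

\subsection{The potential well}
Put $M_Q=\|Q\|_2^2$. Then $\|\na Q\|_2^2=3M_Q$, $\|Q\|_4^4=4M_Q$, and Weinstein's sharp inequality \cite{W83} reads
\begin{equation}\label{GN}
\|f\|_4^4\le\frac4{3\sqrt3\,M_Q}\|f\|_2\|\na f\|_2^3 .
\end{equation}
We use the normalized quantities
\[
\Lambda(u)=\frac{\|u\|_2\|\na u\|_2}{\sqrt3\,M_Q},\qquad \cH(u,v)=\frac{E_Z(u,v)M(u)}{E_S(Q)M(Q)}=\frac{2E_Z(u,v)\|u\|_2^2}{M_Q^2}.
\]
By \eqref{GN},
\begin{equation}\label{coer}
E_S(u)\ge\tfrac12\|\na u\|_2^2\big(1-\tfrac23\Lambda\big),\qquad \cH\ge3\Lambda^2-2\Lambda^3,\qquad K(u)\ge\|\na u\|_2^2(1-\Lambda).
\end{equation}
Moreover, $K\ge0$ implies $\cH\ge\Lambda^2$. Hence
\[
\cW_\delta=\{\cH\le1-\delta,\ \Lambda\le1\}=\{\cH\le1-\delta,\ \Lambda<1\}.
\]
This set is invariant under the flow, and its elements of mass $M_0>0$ are bounded in $H^1\times L^2$ by a constant $A(M_0)$.

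Let $\cB_A$ be the closed ball of radius $A$ in $H^1\times L^2$ with the weak topology. It is compact and metrizable.

\begin{lemma}\label{closed}
$\cW_\delta\cap\cB_A$ is closed in $\cB_A$.
\end{lemma}

\begin{proof}
Let $(u+r_k,v+s_k)\in\cW_\delta\cap\cB_A$ with $(r_k,s_k)\rightharpoonup0$. By Rellich's theorem, $ur_k\to0$ and $|r_k|^2\rightharpoonup0$ in $L^2$. Thus
\[
E_Z(u+r_k,v+s_k)=E_Z(u,v)+E_Z(r_k,s_k)+o(1).
\]
The squared norms in $L^2$ and $\dot H^1$ split in the same way, so $\Lambda(u)\le1$ and $\limsup\Lambda(r_k)\le1$. By \eqref{coer}, both energies on the right are nonnegative for large $k$. Since also $M(u)\le\liminf M(u+r_k)$, we get $\cH(u,v)\le1-\delta$.
\end{proof}

\subsection{Weak limits and conservation laws}
We use two known facts. First, \eqref{Z} is locally well-posed in $H^1\times L^2$, with an existence time depending only on the norm of the data, continuous dependence, and persistence of regularity \cite{BC96,GTV97}. Second, weak solutions which are weakly continuous in $H^1\times L^2$ are determined by their data \cite{MN09}. They therefore agree with the strong solutions.

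We call $(u,v)\in C([t_0,t_1];\cB_A)$ a \emph{$\kappa$-solution} if for all $t\in[t_0,t_1]$
\[
\Big\|u(t)-u(t_0)-\imu\int_{t_0}^t(\Delta u-nu)\dd s\Big\|_{H^{-1}}+\Big\|v(t)-v(t_0)-\imu\int_{t_0}^t|\na|(v+\rho)\dd s\Big\|_{H^{-1}}\le\kappa .
\]
The pair of integrands is bounded in $H^{-1}\times H^{-1}$ by a constant $C_A$.

\begin{lemma}\label{weak}
A sequence of $\kappa_k$-solutions on $[t_0,t_1]$ with $\kappa_k\to0$ has a subsequence which converges in $C([t_0,t_1];\cB_A)$ to a solution of \eqref{Z}. Along it, $u_k$ converges in $C([t_0,t_1];L^4_{\rm loc})$.
\end{lemma}

\begin{proof}
In $H^{-1}\times H^{-1}$ the increments between times $s$ and $t$ are at most $C_A|t-s|+2\kappa_k$. The theorems of Arzel\`a--Ascoli and Rellich give the two convergences. They allow us to pass to the limit in $n_ku_k$ and $|u_k|^2$ in the sense of distributions.
\end{proof}

Let $j=\Im(\bar u\na u)$ and $V=-\na|\na|^{-1}q$. The wave equation reads
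\begin{equation}\label{nq}
\partial_tn=-|\na|q,\qquad\partial_tq=|\na|(n+\rho),
\end{equation}
or equivalently $\partial_tn+\na\cdot V=0$ and $\partial_tV+\na(n+\rho)=0$. With $p=j+nV$ we have
\begin{equation}\label{cons}
\partial_t\rho+2\na\cdot j=0,\qquad\partial_tp_k+\sum_l\partial_lS_{kl}=\tfrac12\partial_k\Delta\rho,
\end{equation}
where
\[
S_{kl}=2\Re(\partial_k\bar u\,\partial_lu)+V_kV_l+\delta_{kl}\big(n\rho+\tfrac12n^2-\tfrac12|V|^2\big).
\]
For smooth solutions this is a direct computation. It extends to the energy space by approximation, because $\rho,j,p,S$ are continuous maps from $H^1\times L^2$ to $L^1$. In particular, $P=\int p\dd x$ is conserved.

\subsection{The solution seen from a path}
Fix $A$. Let $\cX$ be the set of triples $z=(u,v,\gamma)$, where $(u,v)\colon\R\to\cB_A$ is $C_A$-Lipschitz in $H^{-1}\times H^{-1}$, and $\gamma\in C(\R;\R^3)$ with $\gamma(0)=0$. With locally uniform convergence in $\cB_A\times\R^3$, this is a Polish space, and its $(u,v)$-factor is compact. The formula
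\begin{equation}\label{shift}
\theta_sz=\big((u,v)(s+\cdot,\gamma(s)+\cdot),\ \gamma(s+\cdot)-\gamma(s)\big)
\end{equation}
defines a continuous flow on $\cX$. Norm continuous functions of $(u,v)(0)$ are Borel on $\cX$. The local masses
\[
F_R(z)=\int_{|x|<R}|u(0,x)|^2\dd x
\]
are bounded and continuous.

\begin{definition}
A \emph{stationary law} is a $\theta$-invariant Borel probability measure $\bP$ on $\cX$ such that, almost surely, $(u,v)$ solves \eqref{Z} on $\R$ and $\gamma\in H^1_{\rm loc}$, and such that $\bE\int_0^1|\dot\gamma|^2\dd t<\infty$. Its \emph{velocity} is $c=\bE\gamma(1)$.
\end{definition}

By the ergodic decomposition, every stationary law is an average of ergodic ones. Under an ergodic law, $M(u)$ and $P$ are almost surely constant. We call such a law \emph{nontrivial} if $M(u)>0$. For an ergodic law we also have
\begin{equation}\label{LLN}
\gamma(t)/t\to c\quad\text{as }t\to\pm\infty,\quad\text{almost surely.}
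\end{equation}
Indeed, Birkhoff's theorem applies to $\int_0^t\gamma(1)\circ\theta_s\dd s=\int_t^{t+1}\gamma-\int_0^1\gamma$, and $\int_t^{t+1}|\dot\gamma|=o(|t|)$ by the Borel--Cantelli lemma.

Let $(u,v)$ be a solution on $[0,T]$ with values in $\cB_A$, and let $\gamma$ be a random path on $[0,T]$. We extend both by constants outside $[0,T]$. Formula \eqref{shift} defines elements $\theta_sz$ of $\cX$ even if $\gamma(0)\ne0$, and we set
\begin{equation}\label{emp}
\bP_T=\frac1T\int_0^T\operatorname{Law}(\theta_sz)\dd s .
\end{equation}

\begin{lemma}\label{KB}
Consider solutions on $[0,T_k]$ with values in $\cB_A$, where $T_k\to\infty$, and random paths with $\mathbb E\int_0^{T_k}|\dot\gamma_k|^2\dd t\le CT_k$. Then a subsequence of the measures \eqref{emp} converges weakly to a stationary law. If all these solutions take values in $\cW_\delta$, then so does almost every solution under the limit.
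\end{lemma}

\begin{proof}
The expectation of $\int_{-R}^R|\dot\gamma|^2$ under $\bP_{T_k}$ is at most $2CR$. This gives tightness, and the bound passes to the limit by lower semicontinuity. The limit is invariant, because $\theta_t$ changes $\bP_{T_k}$ by at most $2|t|/T_k$ in total variation. The set of $z$ which solve \eqref{Z} on $[-R,R]$ is closed by Lemma~\ref{weak}, and its $\bP_{T_k}$-measure is at least $1-2R/T_k$. The last claim follows from Lemma~\ref{closed}.
\end{proof}

To obtain paths we use the superposition principle \cite[Theorem~8.2.1]{AGS}. It states that a narrowly continuous curve of probability measures $\nu_t$ with $\partial_t\nu+\na\cdot(b\nu)=0$ and $\int_0^T\!\int|b|^2\dd\nu_t\dd t<\infty$ consists of the time marginals of a random absolutely continuous path with $\dot\gamma=b(t,\gamma)$ almost everywhere. We apply it to \eqref{cons} with $b=2j/\rho$, noting that $|j|^2\le\rho|\na u|^2$. For every solution with $u\ne0$ this gives a random path such that
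\begin{equation}\label{path}
\gamma(t)\text{ has density }\frac{\rho(t)}{\|u\|_2^2}\ \text{ for all }t\in[0,T],\qquad\mathbb E\int_0^T|\dot\gamma|^2\dd t\le\frac{4A^2}{\|u\|_2^2}\,T .
\end{equation}

\section{Exclusion of supersonic motion}\label{S4}

\begin{proposition}\label{sonic}
Every nontrivial ergodic stationary law has $|c|\le1$.
\end{proposition}

\begin{proof}
Suppose that $|c|=1+2a$ with $a>0$. By \eqref{LLN} there is $L_0\ge1$ such that the event
\[
\cA=\{|\gamma(t)-ct|\le a|t|+L_0\text{ for all }t\in\R\}
\]
has positive probability.

{\bf Step 1.} We show that every free wave $\varphi=\cos(t|\na|)g$ with real $g\in C_c^\infty(\R^3)$ satisfies
\begin{equation}\label{norad}
\lim_{T\to\infty}\bE\Big|\int_{-T}^T\!\int\rho\varphi\dd x\dd t\Big|=0 .
\end{equation}
The function $G=|\na|^{-1}g$ belongs to $H^1$. The wave equation gives
\[
\frac{\mathrm d}{\mathrm dt}\Im\langle v(t),e^{\imu t|\na|}G\rangle=\int\rho\varphi\dd x .
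\]
We have $|\langle v(t),e^{\imu t|\na|}G\rangle|\le e_t(\theta_tz)$, where
\[
e_t(z)=\sup_{y\in\R^3}\big|\langle v(0),(e^{\imu t|\na|}G)(\cdot+y)\rangle\big|\le A\|G\|_2 .
\]
For each $z$ we have $e_t(z)\to0$ as $|t|\to\infty$. This follows from the dispersive estimate after approximating $v(0)$ and $G$ in $L^2$ by Schwartz functions. Since $\bE[e_t\circ\theta_t]=\bE e_t$, dominated convergence proves \eqref{norad}.

{\bf Step 2.} Fix an odd function $h\in C_c^\infty((-1,1)\setminus\{0\})$, not identically zero, with $h\ge0$ on $(0,1)$. Set
\[
\varphi(t,x)=\frac{h(|x|+t)+h(|x|-t)}{|x|},\qquad\varphi_L(t,x)=\frac1L\varphi\Big(\frac tL,\frac xL\Big),\qquad L\ge L_0 .
\]
These are free waves of the form considered in Step~1, and
\begin{equation}\label{phi}
|\varphi_L(t,x)|\lesssim\frac{\mathbf 1_{\{||x|-|t||\le L\}}}{L+|t|},\qquad I_c:=\int_\R\varphi(s,cs)\dd s=\frac4{|c|}\int_0^1\frac{h(s)}s\dd s>0 .
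\end{equation}
The formula for $I_c$ uses $|c|>1$.

For fixed $t$ we replace $z$ by $\theta_{-t}z$. By invariance,
\[
\bE\Big[\mathbf 1_\cA\int\rho(t,x)\varphi_L(t,x)\dd x\Big]=\bE\int\rho(0,y)\,\Psi_L(t,y)\dd y,\qquad\Psi_L(t,y):=\mathbf 1_\cA(\theta_{-t}z)\,\varphi_L(t,y-\gamma(-t)).
\]
If $\theta_{-t}z\in\cA$, then $|-\gamma(-t)-ct|\le a|t|+L$. Hence $\Psi_L(t,y)\ne0$ implies $\big||y+ct|-|t|\big|\le a|t|+2L$, and so
\begin{equation}\label{supp}
a|t|-2L\le|y|\le(2+3a)|t|+2L .
\end{equation}
Thus $L+|t|$ is comparable to $L+|y|$ wherever $\Psi_L\neq0$. By \eqref{phi},
\begin{equation}\label{dom}
\int_\R|\Psi_L(t,y)|\dd t\le C\quad\text{uniformly in }z,\ y\text{ and }L\ge L_0 .
\end{equation}
We may therefore integrate over $t\in\R$ and use Fubini's theorem. By \eqref{norad} we obtain
\begin{equation}\label{zero}
\bE\int\rho(0,y)J_L(y)\dd y=0,\qquad J_L(y):=\int_\R\Psi_L(t,y)\dd t .
\end{equation}

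{\bf Step 3.} We let $L\to\infty$ in
\[
J_L(y)=\int_\R\mathbf 1_\cA(\theta_{-Ls}z)\,\varphi\Big(s,\frac{y-\gamma(-Ls)}L\Big)\dd s .
\]
For $L\ge|y|$ the integrand vanishes unless $|s|\le3/a$, by \eqref{supp}. This interval also contains the support of $\varphi(s,cs)$. By \eqref{LLN}, the second factor converges boundedly to $\varphi(s,cs)$. By Birkhoff's theorem, the first factor converges weakly-$*$ in $L^\infty(\R)$ to the constant $\bP(\cA)$. So almost surely $J_L(y)\to\bP(\cA)I_c$ for all $y$. In view of \eqref{dom}, dominated convergence turns \eqref{zero} into $\|u\|_2^2\,\bP(\cA)I_c=0$. This is a contradiction.
\end{proof}

\section{An anisotropic virial identity}\label{S5}

Let $w(\zeta)=|\zeta'|^2/|\zeta|^2$. For real $f\in H^1$ and $v=n+\imu q\in L^2$, with $\rho=f^2$, we define
\[
\cV(f,v)=2\|\partial_1f\|_2^2+3\|\na'f\|_2^2+\int\Big(\frac{5+w}2\Re(\hat n\bar{\hat\rho})+\frac{1+w}2|\hat n|^2+\frac12|\hat q|^2-\sqrt{1-w}\,|\hat n||\hat q|\Big)\dd\zeta .
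\]
In this section, functions under $\bE$ are evaluated at $t=0$ unless a time is indicated.

\begin{proposition}\label{virial}
If an ergodic stationary law has velocity $c=(c_1,0,0)$ with $|c_1|\le1$, then $\bE\,\cV(|u|,v)\le0$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $B$ be a Fourier multiplier with a bounded, real and even symbol. If the symbol is supported in an annulus, then \eqref{nq} gives
\[
\frac{\mathrm d}{\mathrm dt}\langle B|\na|^{-1}n,q\rangle=\langle Bn,n+\rho\rangle-\langle Bq,q\rangle .
\]
The differentiated quantity is bounded and translation invariant, so it has the same expectation at $t=0$ and $t=1$. Hence
\begin{equation}\label{equi}
\bE\langle Bq,q\rangle=\bE\langle Bn,n+\rho\rangle .
\end{equation}
Dominated convergence removes the support condition.

{\bf Step 2.} For $\chi\in C_c^\infty(\R^3)$, \eqref{cons} shows that for almost every $t$
\begin{align*}
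\frac{\mathrm d}{\mathrm dt}\int\chi(x-\gamma)\rho\dd x&=\int\na\chi(x-\gamma)\cdot(2j-\dot\gamma\rho)\dd x,\\
\frac{\mathrm d}{\mathrm dt}\int\chi(x-\gamma)p_k\dd x&=\int\sum_l\partial_l\chi(x-\gamma)(S_{kl}-\dot\gamma_lp_k)-\frac12\partial_k\Delta\chi(x-\gamma)\rho\dd x .
\end{align*}
We integrate over $[0,1]$ and take expectations. The left-hand sides vanish by invariance. Take $\chi=x_k\chi_0(x/R)$ with $\chi_0=1$ near the origin and let $R\to\infty$. Then $\partial_l\chi\to\delta_{kl}$ boundedly, and the third derivatives of $\chi$ tend to zero uniformly. Since $\|u\|_2$ and $P$ are deterministic, dominated convergence gives
\begin{equation}\label{mom}
2\bE\int j_k\dd x=c_k\|u\|_2^2,\qquad\bE\int S_{kk}\dd x=c_kP_k=c_k\bE\int(j_k+nV_k)\dd x .
\end{equation}
For $\psi=e^{-\imu c\cdot x/2}u$, the first identity yields $2\bE\|\partial_k\psi\|_2^2=2\bE\|\partial_ku\|_2^2-c_k\bE\int j_k\dd x$. By \eqref{equi} with $B=1$, we have $\bE(\|n\|_2^2-\|V\|_2^2)=-\bE\langle n,\rho\rangle$. The second identity in \eqref{mom} thus becomes
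\begin{equation}\label{stress}
\bE\Big[2\|\partial_k\psi\|_2^2+\|V_k\|_2^2+\tfrac12\langle n,\rho\rangle-c_k\langle n,V_k\rangle\Big]=0,\qquad k=1,2,3 .
\end{equation}

{\bf Step 3.} We add the identities \eqref{stress} with weights $1,\frac32,\frac32$. Let $B$ have the symbol $\frac{1+w}2$. Then
\[
\|V_1\|_2^2+\tfrac32\|V_2\|_2^2+\tfrac32\|V_3\|_2^2=\tfrac12\|q\|_2^2+\langle Bq,q\rangle ,
\]
and \eqref{equi} gives
\[
\bE\Big[2\|\partial_1\psi\|_2^2+3\|\na'\psi\|_2^2+2\langle n,\rho\rangle+\langle Bn,n+\rho\rangle+\tfrac12\|q\|_2^2-c_1\langle n,V_1\rangle\Big]=0 .
\]
The claim follows from $|\partial_k|u||\le|\partial_k\psi|$, $|\hat V_1|=\sqrt{1-w}\,|\hat q|$ and $|c_1|\le1$.
\end{proof}

\section{Variational estimates}\label{S6}

\subsection{A directional Gagliardo--Nirenberg inequality}

\begin{lemma}\label{1D}
Every real $g\in H^1(\R)$ satisfies $\int g^2g'^2\dd s\le3^{-1/2}\|g\|_2\|g'\|_2^3$.
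\end{lemma}

\begin{proof}
By homogeneity and scaling we may assume $\|g\|_2=\|g'\|_2=1$. Let $h=\max|g|$. The function $|g|$ passes from $0$ to $h$ and back, so by the Cauchy--Schwarz inequality
\[
\Big(\int(h^2-g^2)g'^2\dd s\Big)^{1/2}\ge\int\sqrt{h^2-g^2}\,|gg'|\dd s\ge2\int_0^h\sqrt{h^2-r^2}\,r\dd r=\frac23h^3 .
\]
Hence $\int g^2g'^2\le h^2-\frac49h^6\le3^{-1/2}$.
\end{proof}

We set $c_0=0.351\,M_Q/(2\sqrt3\,\pi)$. Lemma~\ref{MQ} shows that
\begin{equation}\label{c0}
c_0^2<0.38 .
\end{equation}

\begin{lemma}\label{dir}
Let $f\in H^1(\R^3)$ be real. Put $\rho=f^2$, $a=\|\partial_1f\|_2$ and $b=2^{-1/2}\|\na'f\|_2$. For all $\lambda_1,\lambda_2>0$,
\begin{equation}\label{dirGN}
\|\rho\|_2^2\le\frac{4\|f\|_2}{M_Q}\,ab^2,\qquad\int\frac{\zeta_1^2\,|\hat\rho(\zeta)|^2}{\lambda_1\zeta_1^2+\lambda_2|\zeta'|^2}\dd\zeta\le\frac{4\|f\|_2}{M_Q}\,\frac{c_0\,a^2b}{\sqrt{\lambda_1\lambda_2}} .
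\end{equation}
\end{lemma}

\begin{proof}
By density we may assume $0\ne f\in C_c^\infty$. The first bound is \eqref{GN} for $f(\lambda^2x_1,\lambda^{-1}x')$ with $\lambda^3=b/a$. In the second we may take $\lambda_1=\lambda_2=1$, by passing to $f(\sqrt{\lambda_1}x_1,\sqrt{\lambda_2}x')$.

Let $D$ be the positive definite matrix with entries $\langle\partial_kf,\partial_lf\rangle$. For $\omega\in\mathbb S^2$ let $g(s)$ be the $L^2$ norm of $f$ on the plane $x\cdot\omega=s$. Then $g^2$ is the Radon transform of $\rho$, and $\hat\rho(r\omega)=(2\pi)^{-1}\widehat{g^2}(r)$. For any vector $e$ with $e\cdot\omega=1$ we have $g(s)=\|f(se+\cdot)\|_{L^2(\omega^\perp)}$, and therefore $\|g'\|_2\le\|e\cdot\na f\|_2$. Choosing $e$ parallel to $D^{-1}\omega$ gives $\|g'\|_2^2\le(\omega\cdot D^{-1}\omega)^{-1}$. By Plancherel's theorem and Lemma~\ref{1D},
\[
\int_0^\infty|\hat\rho(r\omega)|^2r^2\dd r=\frac1{2\pi^2}\int g^2g'^2\dd s\le\frac{\|f\|_2}{2\sqrt3\,\pi^2}(\omega\cdot D^{-1}\omega)^{-3/2}.
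\]
Integration against $\omega_1^2$ yields
\begin{equation}\label{Th}
\int\frac{\zeta_1^2}{|\zeta|^2}|\hat\rho|^2\dd\zeta\le\frac{2\|f\|_2}{\sqrt3\,\pi}\,\Theta,\qquad\Theta:=\frac1{4\pi}\int_{\mathbb S^2}\frac{\omega_1^2\dd\omega}{(\omega\cdot D^{-1}\omega)^{3/2}} .
\end{equation}

Put $N=N(\tau)=D(1+\tau D)^{-1}$. Polar coordinates and $|\zeta|^{-2}=\frac12\int_0^\infty e^{-\tau|\zeta|^2/2}\dd\tau$ give
\[
\Theta=(2\pi)^{-3/2}\int\frac{\zeta_1^2}{|\zeta|^2}e^{-\zeta\cdot D^{-1}\zeta/2}\dd\zeta=\frac12\int_0^\infty N_{11}\sqrt{\det N}\dd\tau .
\]
The function $s\mapsto s/(1+\tau s)$ is concave. By the spectral theorem and Jensen's inequality,
\[
N_{11}\le\frac{a^2}{1+\tau a^2},\qquad\frac{N_{22}+N_{33}}2\le\frac{b^2}{1+\tau b^2}.
\]
Also $\det N\le N_{11}N_{22}N_{33}$. Substituting $s=(1+\tau a^2)^{-1/2}$ and writing $r=b/a$, we find
\[
\Theta\le\frac12\int_0^\infty\frac{a^3b^2\dd\tau}{(1+\tau a^2)^{3/2}(1+\tau b^2)}=a^2b\int_0^1\frac{rs^2\dd s}{s^2+r^2(1-s^2)}\le0.351\,a^2b,
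\]
where the last step is Lemma~\ref{int}. Inserting this in \eqref{Th} completes the proof.
\end{proof}

\subsection{Positivity in the whole well}

\begin{proposition}\label{pos}
Let $f\in H^1\setminus\{0\}$ be real and $v\in L^2$. If $\Lambda(f)<1$ and $\cH(f,v)\le1$, then $\cV(f,v)>0$.
\end{proposition}

\begin{proof}
We bound $\cV+2(m-1)E_Z$ from below, with a number $m>1$ to be chosen at the end.

{\bf Step 1.} We eliminate the wave component. The part of $\cV+2(m-1)E_Z$ which involves $v$ is the integral of
\[
\frac{2m+3+w}2\Re(\hat n\bar{\hat\rho})+\frac{m+w}2|\hat n|^2+\frac m2|\hat q|^2-\sqrt{1-w}\,|\hat n||\hat q| .
\]
Note that $m(m+w)-(1-w)=(m+1)(m-1+w)$. Minimizing first in $|\hat q|$ and then in $\hat n$, we bound this expression below by $-k|\hat\rho|^2$, where
\[
k=\frac{m(2m+3+w)^2}{8(m+1)(m-1+w)} .
\]
By convexity in $w\in[0,1]$,
\begin{align*}
m(2m+3+w)^2&\le m(1-w)(2m+3)^2+mw(2m+4)^2\\
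&=4(m+2)^2(m-1+w)+(9m+16)(1-w).
\end{align*}
Therefore
\begin{equation}\label{k}
k\le\frac{(m+2)^2}{2(m+1)}+\frac{9m+16}{8(m+1)}\cdot\frac{\zeta_1^2}{(m-1)\zeta_1^2+m|\zeta'|^2}.
\end{equation}

{\bf Step 2.} With $a,b$ as in Lemma~\ref{dir}, the remaining part of $\cV+2(m-1)E_Z$ is $(m+1)a^2+2(m+2)b^2$. Set
\[
\lambda=\frac{\|f\|_2}{M_Q},\qquad x=\lambda a\sqrt{m+1},\qquad y=\lambda b\sqrt{m+2},\qquad R=\Big(\frac{x^2+2y^2}3\Big)^{1/2}.
\]
Then $2\lambda^2E_Z=\cH$. From \eqref{k} and \eqref{dirGN} we obtain
\begin{equation}\label{cubic}
\lambda^2\cV+(m-1)\cH\ge3R^2-\nu\,xy\,(A_my+B_mx),
\end{equation}
where
\[
\nu=\frac2{(m+1)^{3/2}\sqrt{m-1}},\qquad A_m=(m+2)\sqrt{m-1},\qquad B_m=\frac{c_0(9m+16)}{4\sqrt{m(m+1)(m+2)}} .
\]
The identity
\[
(x^2+2y^2)^3-27x^2y^2\big(y^2+(x-y)^2\big)=(x-y)^2(x-2y)^2(x^2+6xy+2y^2)
\]
shows that $xy\sqrt{y^2+(x-y)^2}\le R^3$. We write $A_my+B_mx=(A_m+B_m)y+B_m(x-y)$ and apply the Cauchy--Schwarz inequality. Then \eqref{cubic} gives
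\begin{equation}\label{Gam}
\lambda^2\cV+(m-1)\cH\ge3R^2-\Gamma R^3,\qquad\Gamma:=\nu\sqrt{(A_m+B_m)^2+B_m^2}.
\end{equation}

{\bf Step 3.} We claim that
\begin{equation}\label{Gb}
4/\Gamma^2>m-1\qquad\text{for all }m>1 .
\end{equation}
By \eqref{c0},
\[
16(m+2)(2m+3)-c_0^2(9m+16)^2\ge1.22\,m^2+2.56\,m-1.28>0,
\]
which means that $m(m+1)B_m^2<2m+3$. Moreover, $2A_mB_m\le(m+2)(1+(m-1)B_m^2)$ and $(m+2)(m-1)+2=m(m+1)$. Hence
\[
(A_m+B_m)^2+B_m^2\le A_m^2+m+2+m(m+1)B_m^2<(m+2)^2(m-1)+3m+5=(m+1)^3 .
\]
This is \eqref{Gb}.

{\bf Step 4.} The product $\Gamma R$ is continuous in $m$. It tends to infinity as $m\downarrow1$. As $m\to\infty$, we have $\sqrt m\,\Gamma\to2$ and $R/\sqrt m\to\Lambda(f)<1$. So we can choose $m>1$ with $\Gamma R=2$. The right-hand side of \eqref{Gam} then equals $4/\Gamma^2$, and \eqref{Gb} yields $\lambda^2\cV>(m-1)(1-\cH)\ge0$.
\end{proof}

\section{Dispersion below the ground state}\label{S7}

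The last three sections combine to the following rigidity statement.

\begin{proposition}\label{rigid}
Let $\delta\in(0,1)$. Under any stationary law, almost surely $u=0$ or $(u,v)(0)\notin\cW_\delta$.
\end{proposition}

\begin{proof}
The event that $u\ne0$ and $(u,v)(0)\in\cW_\delta$ is invariant. If it has positive probability, then it has probability one under some ergodic stationary law. By Proposition~\ref{sonic}, this law has $|c|\le1$. After a rotation, $c=(c_1,0,0)$, and Proposition~\ref{virial} gives $\bE\,\cV(|u|,v)\le0$. Replacing $u$ by $|u|$ increases neither $\Lambda$ nor $\cH$. Thus $\cV(|u|,v)>0$ almost surely by Proposition~\ref{pos}, a contradiction.
\end{proof}

For any family $\mathcal C$ of unit cubes of the integer lattice, the Gagliardo--Nirenberg inequality on each cube gives
\begin{equation}\label{cubes}
\sum_{\mathsf C\in\mathcal C}\|f\|_{L^4(\mathsf C)}^4\lesssim\|f\|_{H^1}^3\sup_{\mathsf C\in\mathcal C}\|f\|_{L^2(\mathsf C)} .
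\end{equation}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $A=A(M_0)$. By time translation it suffices to consider $I=[0,T]$.

{\bf Step 1.} Suppose that the claim fails for the Schr\"odinger component. Then there are $\ve>0$, $T_k\to\infty$ and solutions in $\cW_\delta$ of mass $M_0$ with $\int_0^{T_k}\|u_k\|_4\dd t\ge\ve T_k$. We choose paths $\gamma_k$ as in \eqref{path} and put $z_k=(u_k,v_k,\gamma_k)$. A unit cube has diameter less than $2$, so \eqref{cubes} gives
\[
\|u_k(t)\|_4^{16}\lesssim_A\iint_{|x-y|<2}\rho_k(t,x)\rho_k(t,y)\dd x\dd y=2M_0\,\mathbb EF_2(\theta_tz_k).
\]
By Jensen's inequality, $\int F_2\dd\bP_{T_k}$ is bounded below by a positive constant. Lemma~\ref{KB} provides a stationary law with $\bE F_2>0$ whose solutions lie in $\cW_\delta$. This contradicts Proposition~\ref{rigid}.

{\bf Step 2.} On an interval $I'=[s,s+L]$ we write $v(t)=e^{\imu(t-s)|\na|}v(s)+d(t)$. By Strichartz's estimate for the wave equation,
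\[
\|\langle\na\rangle^{-1}e^{\imu t|\na|}v(s)\|_{L^4(\R\times\R^3)}\lesssim A .
\]
We have $\|d(t)\|_2\le2A$, and $\|d(t)\|_{H^{-1}}\le\int_{I'}\|u\|_4^2$ by Duhamel's formula. Interpolation and the embedding $H^{3/4}\subset L^4$ give
\[
\frac1L\int_{I'}\|\langle\na\rangle^{-1}v\|_4\dd t\lesssim_AL^{-1/4}+\Big(\int_{I'}\|u\|_4\dd t\Big)^{1/4}.
\]
We divide $[0,T]$ into such intervals and a remainder of length less than $L$. By concavity,
\[
\frac1T\int_0^T\|\langle\na\rangle^{-1}v\|_4\dd t\lesssim_AL^{-1/4}+\Big(\frac LT\int_0^T\|u\|_4\dd t\Big)^{1/4}+\frac LT .
\]
Choosing first $L$ and then $T_0$ large, we obtain \eqref{decay} from Step~1.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
A bounded nonnegative function whose time averages tend to zero converges to zero along a set of density one. Interpolation with the bounds in $L^2$ and $L^6$ gives (i). If (ii) failed, then translates of $u(t_k)$ would converge to zero in $L^2$ along some sequence with $\|u(t_k)\|_4\to0$. This contradicts conservation of mass.

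For (iii), let $t\ge L$, $s\ge0$ and write
\[
e^{\imu s\Delta}u(t)=e^{\imu(s+t)\Delta}u(0)-\imu\Big(\int_0^{t-L}+\int_{t-L}^t\Big)e^{\imu(s+t-\tau)\Delta}(nu)(\tau)\dd\tau .
\]
The first term tends to zero in $L^4$ as $t\to\infty$, uniformly in $s$. The first integral is a difference of two free solutions, so it is bounded in $L^2$. It is $O(L^{-1/2})$ in $L^\infty$ because $nu$ is bounded in $L^1$. Hence it is $O(L^{-1/4})$ in $L^4$. Since $\|nu\|_{4/3}\le A\|u\|_4$, the $L^4$ norm of the second integral is at most $CA\int_{t-L}^t(t-\tau)^{-3/4}\|u(\tau)\|_4\dd\tau$. For fixed $L$, the time averages of this bound tend to zero by Theorem~\ref{T1}. Letting $L\to\infty$ proves (iii).
\end{proof}

\section{Bounded solutions of arbitrary size}\label{S8}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) We may assume $u\ne0$. Choose $m_0=m_0(A)>0$ so small that every element of $\cB_A$ with $\|u\|_2^2\le2m_0$ has $\Lambda\le1$ and $\cH\le\frac12$. Put $J=\lceil A^2/m_0\rceil$. By Proposition~\ref{rigid}, under every stationary law
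\begin{equation}\label{gap}
u=0\quad\text{or}\quad\|u\|_2^2>2m_0\qquad\text{almost surely.}
\end{equation}

Let $\chi$ be continuous and nonincreasing, with $\chi=1$ on $[0,m_0]$ and $\chi=0$ on $[2m_0,\infty)$. The functions $G_R=F_2\,\chi(F_R)$ are bounded and continuous on $\cX$, and nonincreasing in $R$. By \eqref{gap}, $\bE G_R\to0$ as $R\to\infty$ under every stationary law. Let $\bP_T$ be defined by the given solution and the path \eqref{path}. Then
\begin{equation}\label{GR}
\lim_{R\to\infty}\limsup_{T\to\infty}\int G_R\dd\bP_T=0 .
\end{equation}
Otherwise there would be $\ve>0$ and $R_k,T_k\to\infty$ with $\int G_{R_k}\dd\bP_{T_k}\ge\ve$. By monotonicity, the limit from Lemma~\ref{KB} would have $\bE G_R\ge\ve$ for all $R$.

Fix $t\in[0,T]$, and call $x$ heavy if $\int_{B(x,R)}\rho(t)>m_0$. A maximal $2R$-separated set of heavy points has at most $J$ elements. So all heavy points lie in $J$ balls $B(x_j,2R)$. A unit cube $\mathsf C$ which meets the complement of $\bigcup_jB(x_j,2R+2)$ contains no heavy point. For such a cube,
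\[
\|u(t)\|_{L^2(\mathsf C)}^4\le\int\rho(t,x)\Big(\int_{B(x,2)}\rho(t)\Big)\chi\Big(\int_{B(x,R)}\rho(t)\Big)\dd x=\|u\|_2^2\,\mathbb EG_R(\theta_tz).
\]
By \eqref{cubes}, the $L^4$ norm of $u(t)$ outside the enlarged balls is at most $C(A)(\mathbb EG_R(\theta_tz))^{1/16}$. Jensen's inequality and \eqref{GR} prove (i).

(ii) Suppose that $x(T_k)/T_k\to c$ for some $T_k\to\infty$. We apply Lemma~\ref{KB} with the deterministic path $\gamma=x$. The function $\gamma(1)$ is continuous on $\cX$ and uniformly bounded on the supports of the measures $\bP_{T_k}$. Its integral is $x(T_k)/T_k+O(1/T_k)$, so the limit law has velocity $c$. By assumption, $F_R$ is bounded below by a positive constant on these supports, hence also almost surely in the limit. Almost all ergodic components are therefore nontrivial. By Proposition~\ref{sonic} their velocities lie in the closed unit ball, and so does their average $c$.
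\end{proof}

\section{Dispersion under small noise}\label{S9}

\begin{lemma}\label{stab}
Let $A,T,\ve>0$. There is $\kappa>0$ with the following property. If a $\kappa$-solution $(u,v)$ and a solution $(\tilde u,\tilde v)$ on $[0,T]$ take values in $\cB_A$ and have the same data, then $\sup_{[0,T]}\|u-\tilde u\|_4\le\ve$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples with $\kappa_k\to0$. By \eqref{cubes} and a translation in space, there are times $t_k$ at which $\|u_k-\tilde u_k\|_{L^2([0,1]^3)}$ is bounded below. By Lemma~\ref{weak}, subsequences of both sequences converge to solutions. These have the same data and hence coincide. This contradicts the convergence in $C([0,T];L^4_{\rm loc})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Up to time $\sigma_\delta$ the solution lies in $\cW_\delta$ and has mass $M_0$, so it is bounded by $A=A(M_0)$. By the blow-up alternative of \cite{HRSZ}, it exists on $[0,T\wedge\sigma_\delta]$ for every $T$. Let $T_1$ be the time given by Theorem~\ref{T1}, and let $\kappa$ be given by Lemma~\ref{stab} for $A,T_1,\ve$.

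For $l=0,1,\dots$ put $s_l=lT_1$ and $I_l=[s_l,s_{l+1}]$. Define
\[
Z_l=\sup_{t\in I_l}\bigg(\Big\|\int_{s_l}^t\mathbf 1_{\{s\le\sigma_\delta\}}\big(\eta X\dd W_1-\eta^2\mu X\dd s\big)\Big\|_2+\eta\|W_2(t)-W_2(s_l)\|_2\bigg).
\]
Doob's inequality, It\^o's isometry, conservation of mass and \eqref{H} give $\mathbb EZ_l^2\le C_1\eta^2$. The constant $C_1$ does not depend on $l$, $\eta$ or the choice of data.

On the event $\{s_{l+1}\le\sigma_\delta,\ Z_l\le\kappa\}$, the pair $(X,Y)$ is a $\kappa$-solution on $I_l$. We compare it with the solution of \eqref{Z} with data $(X,Y)(s_l)\in\cW_\delta$. Lemma~\ref{stab} and Theorem~\ref{T1} give $\int_{I_l}\|X\|_4\dd t\le2\ve T_1$ on this event. On the intervals with $Z_l>\kappa$, and on the one incomplete interval ending at $T\wedge\sigma_\delta$, we use $\|X\|_4\le CA$. By Chebyshev's inequality,
\[
\frac1T\,\mathbb E\int_0^{T\wedge\sigma_\delta}\|X\|_4\dd t\le2\ve+CA\Big(\frac{C_1\eta^2}{\kappa^2}+\frac{T_1}T\Big).
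\]
For small $\eta$ and large $T$ this is at most $3\ve$. Since $\ve$ was arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Two numerical bounds}\label{App}

\begin{lemma}\label{int}
For all $r>0$,
\[
\Phi(r):=\int_0^1\frac{rs^2\dd s}{s^2+r^2(1-s^2)}\le\frac{r(r+9)}{(r+1)(6r+9)}\le0.351 .
\]
\end{lemma}

\begin{proof}
For $r=1$ the first inequality is an equality. For $r>1$ write $r=\cosh\vartheta$ and $\sigma=\sinh\vartheta$ with $\vartheta>0$. For $r<1$ write $r=\cos\vartheta$ and $\sigma=\sin\vartheta$ with $0<\vartheta<\pi/2$. In both cases,
\[
\Phi(r)=\frac r{r^2-1}\Big(\frac{r\vartheta}\sigma-1\Big),\qquad\frac{\mathrm d}{\mathrm d\vartheta}\Big(\sigma\,\frac{r+14}{6r+9}-\vartheta\Big)=\frac{6(r-1)^3}{(6r+9)^2}.
\]
So $\frac{r+14}{6r+9}-\frac\vartheta\sigma$ has the sign of $r-1$. Replacing $\vartheta/\sigma$ by $\frac{r+14}{6r+9}$ therefore increases the expression for $\Phi$, which gives the first inequality. The second is equivalent to $1.106\,r^2-3.735\,r+3.159\ge0$. This holds because $3.735^2<13.96<4\cdot1.106\cdot3.159$.
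\end{proof}

\begin{lemma}\label{MQ}
We have $M_Q\le0.986\cdot32\pi/(3\sqrt3)$. Consequently, \eqref{c0} holds.
\end{lemma}

\begin{proof}
We insert $f=3e^{-|x|}-e^{-7|x|}$ in \eqref{GN}. Since $\int_{\R^3}e^{-s|x|}\dd x=8\pi s^{-3}$,
\begin{align*}
\frac{\|f\|_2^2}{8\pi}&=\frac9{2^3}-\frac6{8^3}+\frac1{14^3}<1.11365<1.0553^2,\\
\frac{\|\na f\|_2^2}{8\pi}&=\frac9{2^3}-\frac{42}{8^3}+\frac{49}{14^3}<1.06083<1.03^2,\\
\frac{\|f\|_4^4}{8\pi}&=\frac{81}{4^3}-\frac{108}{10^3}+\frac{54}{16^3}-\frac{12}{22^3}+\frac1{28^3}>1.1697 .
\end{align*}
The first claim follows from $1.0553\cdot1.03^3/1.1697<0.986$. It gives $c_0\le\frac{16}9\cdot0.351\cdot0.986<0.616$, and $0.616^2<0.38$.
\end{proof}

\end{document}
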